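\documentclass[reprint,onecolumn,amsmath,amssymb,aps,nofootinbib,pre]{revtex4-2}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{bm}
\allowdisplaybreaks
\newcommand{\cyc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\La}{\mathcal L_{\rm act}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Optimal Propulsion of a Stochastic Scallop with Control-Dependent Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest mean speed of a force-free, thermally fluctuating swimmer with a controllable hydrodynamic response, at given dissipated power and given actuator rate.
The result is an exact minimization over gauge functions. It holds for any smooth connection and any number of shape coordinates, requires no slow driving, and is independent of temperature.
The optimum is approached by harmonic potentials.
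The same construction gives a thermodynamic uncertainty relation for periodic driving, with a constant that is purely hydrodynamic and cannot be improved.
For a single hinge we obtain the optimal constants in closed form, solve the factorized model at every actuator rate, and bound the performance of any passive-slip control by the no-slip and perfect-slip resistances.
For a one-coordinate linkage of well-separated spheres, a given precision costs at least $24$ times the entropy required by the steady-state uncertainty relation.
\end{abstract}

\maketitle

\section{Introduction and Theoretical Framework}

In Stokes flow, a body that retraces its sequence of shapes returns to its starting point. This is Purcell's scallop theorem~\cite{Purcell}. Shapere and Wilczek expressed the displacement as the line integral of a connection on shape space~\cite{SW}. For axial motion this reads $dX=-G\,dx$, where $X$ is the position and $x$ the shape.

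Hayakawa recently studied a single hinge whose angle fluctuates thermally and whose connection $G(x,\lambda)$ depends on an actuator setting $\lambda$~\cite{Hayakawa}. He showed that the mean displacement per cycle $\Delta X$ is zero at every driving rate if $G=G(x)$. For a factorized connection $G=h(\lambda)Q_0'(x)$ he obtained the exact formula $\Delta X=\oint\langle Q_0\rangle\,dh$, and for a general connection a curvature flux in the slow limit. Dissipation was treated separately, to leading order in the driving rate and along a prescribed path. The choice of path and the cost of the actuator were left aside. A later paper proposes a quantum mechanism for the modulation in the quasistatic regime~\cite{HayakawaQ}.

This leaves a quantitative question: how fast can such a swimmer move with given resources? Let $P$ bound the mean dissipated power and $\nu$ the mean actuator speed $\|\dot\lambda\|$. Our main result is that the supremum of the mean swimming speed over all periodic protocols is
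\begin{equation}
U_{\max}(P,\nu)=\inf_{Q}\Big\{\sqrt P\,\max_{x,\lambda}|G-\nabla Q|_M+\nu\,\max_{x,\lambda}\|\partial_\lambda Q\|_*\Big\}.
\label{eq:main}
\end{equation}
Here $Q(x,\lambda)$ runs over $C^1$ functions, $\nabla$ acts on the shape, $|\cdot|_M$ is the norm defined by the shape mobility, and $\|\cdot\|_*$ is dual to the actuator norm. Equation~\eqref{eq:main} holds at every temperature $T>0$ and for any number of shape coordinates. If the actuator rate is unrestricted, then $U_{\max}=K\sqrt P$, and for a single hinge with effective resistance $\zeta$,
\begin{equation}
K=\max_{x,\lambda,\lambda'}\frac{|G(x,\lambda)-G(x,\lambda')|}{\sqrt{\zeta(x,\lambda)}+\sqrt{\zeta(x,\lambda')}}.
\label{eq:Kintro}
\end{equation}
The stochastic scallop theorem of Ref.~\cite{Hayakawa} is the case $K=0$.

Our second result concerns precision. If $X_N$ is the random displacement after $N$ cycles and $\Sigma$ is the entropy production per cycle, then
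\begin{equation}
\frac{\langle X_N\rangle^2}{\Var X_N}\le Z\,\frac{N\Sigma}{2}.
\label{eq:TUR}
\end{equation}
We find the smallest constant $Z$ valid for all protocols. It depends only on the resistance matrix and is the same for every $N$, including $N\to\infty$.

Several lines of earlier work bear on these results. For deterministic swimmers, the search for the most efficient stroke is an isoperimetric or sub-Riemannian problem~\cite{AGK,AvronRaz,Chambrion,Gross}. A deterministic scallop that switches between two fluid regimes was introduced in Ref.~\cite{Bagagiolo} and optimized for a single switch in Ref.~\cite{Maggistro}. Noisy swimmers have been optimized at small stroke amplitude~\cite{Olla}. Nasouri, Vilfan, and Golestanian found the minimum dissipation of rigid surface-driven swimmers in terms of no-slip and perfect-slip drags~\cite{Nasouri}.

In stochastic thermodynamics, Dechant and Sasa bounded Langevin currents by the entropy production through the Cauchy--Schwarz inequality~\cite{DechantSasa}. The upper bound in Eq.~\eqref{eq:main} uses their argument after a change of gauge. Without that change, the bound does not vanish even for an ordinary scallop. The steady-state uncertainty relation~\cite{BaratoSeifert,Gingrich} has the form of Eq.~\eqref{eq:TUR} with $Z=1$, but it can fail under periodic driving~\cite{Clocks}. Its extension by Koyuk and Seifert~\cite{Koyuk} gives no information when the current is proportional to the driving frequency, as it is for geometric propulsion.

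The main task of this paper is to show that the gauge-optimized bounds are reached. We construct the gauge by adapting the action-potential argument used for Ma\~n\'e's critical value~\cite{CIPP}, which is related to continuous max-flow min-cut duality~\cite{Strang}. (Hatton and Choset minimized a swimmer's connection over frames in a least-squares sense, for a different purpose~\cite{Hatton}.) We then prove that a stiff harmonic potential reproduces the displacement and the cost of any deterministic stroke at fixed temperature, while adding asymptotically no variance.

Throughout, the motion is axial, the Stokes response is instantaneous, and changing $\lambda$ drives no flow by itself. These are the physical assumptions of Ref.~\cite{Hayakawa}.

The paper is arranged as follows. Section~\ref{sec:general} derives Eqs.~\eqref{eq:main} and \eqref{eq:TUR}. Section~\ref{sec:explicit} evaluates them for a single hinge. Sections~\ref{sec:discussion} and \ref{sec:conclusion} discuss and summarize the results. The Appendix contains the estimates for the stiff harmonic potential.

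\section{Stochastic Thermodynamics of Optimal Propulsion}
\label{sec:general}

\subsection{Hydrodynamic Reduction}

The shape $x$ lies in a compact convex set $\Omega\subset\mathbb R^n$ with smooth boundary. For a single hinge, $\Omega=[x_-,x_+]$. The actuator setting $\lambda$ lies in a compact convex set $\Lambda\subset\mathbb R^m$, equipped with an arbitrary norm $\|\cdot\|$. Both sets have nonempty interior.

The resistance matrix $\mathsf R(x,\lambda)$ for the velocities $(U,\dot x)$, with $U=\dot X$, is assumed smooth, symmetric, and positive definite on $\Omega\times\Lambda$. In terms of its blocks, define
\begin{equation}
\mu=\frac1{\zeta_{XX}},\qquad G=\frac{\zeta_{xX}}{\zeta_{XX}},\qquad
\zeta=\zeta_{xx}-\frac{\zeta_{xX}\zeta_{Xx}}{\zeta_{XX}},\qquad M=\zeta^{-1}.
\end{equation}
We write $|v|_\zeta^2=v\cdot\zeta v$ and $|b|_M^2=b\cdot Mb$. These two norms are dual to each other. The dissipation form is
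\begin{equation}
(U,\dot x)\cdot\mathsf R\,(U,\dot x)=\mu^{-1}(U+G\cdot\dot x)^2+|\dot x|_\zeta^2 .
\label{eq:form}
\end{equation}

\subsection{Stochastic Shape Dynamics and a Gauge Identity}

A protocol consists of a period $\tau$, a smooth $\tau$-periodic potential $H(x,t)$, and a smooth $\tau$-periodic setting $\lambda(t)\in\Lambda$. We set $k_B=1$. The joint density $p(X,x,t)$ obeys the Smoluchowski equation with mobility $\mathsf R^{-1}$. Inverting Eq.~\eqref{eq:form} gives
\begin{align}
\partial_tp&=-\partial_X\mathcal J_X-\nabla\cdot\mathcal J,\nonumber\\
\mathcal J&=-M\,[\,p\nabla H+T\nabla p-TG\,\partial_Xp\,],\qquad
\mathcal J_X=-G\cdot\mathcal J-T\mu\,\partial_Xp,
\label{eq:joint}
\end{align}
with zero normal current on $\partial\Omega$. Integration over $X$ yields the equation for the shape density,
\begin{equation}
\partial_t\rho=-\nabla\cdot(\rho v),\qquad v=-M(\nabla H+T\nabla\ln\rho).
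\label{eq:shape}
\end{equation}
For $n=1$ this is the dynamics of Ref.~\cite{Hayakawa}. We work with its unique periodic solution, which is smooth and positive. We denote the average over $\rho$ by $\langle\cdot\rangle$ and its integral over a period by $\cyc{\cdot}=\int_0^\tau\langle\cdot\rangle\,dt$.

The mean displacement, dissipated work, and actuator path length per cycle are
\begin{equation}
\Delta X=-\cyc{G\cdot v},\qquad W=T\Sigma=\cyc{|v|_\zeta^2},\qquad \La=\int_0^\tau\|\dot\lambda\|\,dt .
\end{equation}
The periodicity of $\langle H+T\ln\rho\rangle$ gives the first law $W=\cyc{\partial_tH}$. The quantity in Eq.~\eqref{eq:main} is defined, for $P,\nu>0$, by
\begin{equation}
U_{\max}(P,\nu):=\sup\big\{|\Delta X|/\tau:\ W\le P\tau,\ \La\le\nu\tau\big\},
\end{equation}
where the supremum is over all protocols of all periods.

For any $Q\in C^1(\Omega\times\Lambda)$, the continuity equation gives $d\langle Q\rangle/dt=\langle\nabla Q\cdot v+\partial_\lambda Q\cdot\dot\lambda\rangle$. The left side integrates to zero over a period, so
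\begin{equation}
\Delta X=-\cyc{(G-\nabla Q)\cdot v}+\oint\langle\partial_\lambda Q\rangle\cdot d\lambda .
\label{eq:identity}
\end{equation}
Both finite-rate results of Ref.~\cite{Hayakawa} are instances of this identity with $\nabla Q=G$. We keep $Q$ free.

Let $w(x,\lambda)$ be a smooth positive weight. We will need $w=1$ for the speed and $w=\mu$ for the precision. Set
\begin{equation}
\kappa_w[Q]=\max_{x,\lambda}\frac{|G-\nabla Q|_M}{\sqrt w},\qquad
\ell[Q]=\max_{x,\lambda}\|\partial_\lambda Q\|_* .
\end{equation}
The Cauchy--Schwarz inequality applied to Eq.~\eqref{eq:identity} gives, for every protocol and every $Q$,
\begin{equation}
|\Delta X|\le\kappa_w[Q]\sqrt{\cyc{w}\,W}+\ell[Q]\,\La .
\label{eq:upper}
\end{equation}
With $w=1$ this proves the inequality ``$\le$'' in Eq.~\eqref{eq:main}.

\subsection{Closed Loops and Optimal Gauges}
\label{sec:loops}

For the reverse inequality we use deterministic strokes as an intermediate step. A \emph{loop} $C$ is a closed polygonal path in the interior of $\Omega\times\Lambda$. It may cross or repeat itself. We associate with it
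\begin{equation}
\Delta(C)=-\oint_C G\cdot dx,\qquad
\mathcal L_w(C)=\oint_C\sqrt w\,|dx|_\zeta,\qquad
\La(C)=\oint_C\|d\lambda\| .
\end{equation}
We show that loops can be realized by protocols, and that a bound obeyed by all loops always comes from a gauge.

First consider a smooth $\tau$-periodic curve $(\gamma(t),\lambda(t))$ with $\gamma$ in the interior of $\Omega$, and the potential
\begin{equation}
H(x,t)=\tfrac12k\,\theta(t)\,|x-\gamma(t)|^2 .
\label{eq:trap}
\end{equation}
The factor $\theta(t)>0$ is any smooth periodic function. In particular, it may be tied to $\lambda(t)$, as in Ref.~\cite{Hayakawa}. Appendix~\ref{app:trap} proves that, as $k\to\infty$ at fixed $T$ and $\tau$,
\begin{equation}
\Delta X\to-\int_0^\tau G\cdot\dot\gamma\,dt,\qquad
W\to\int_0^\tau|\dot\gamma|_\zeta^2\,dt,\qquad
\cyc{w}\to\int_0^\tau w\,dt ,
\label{eq:stiff}
\end{equation}
with errors $O(k^{-1/2})$. The coefficients on the right are evaluated on the curve.

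Now take a loop with $\mathcal L_w(C)>0$ and any period $\tau$. For $\varepsilon>0$, parametrize the loop by
\[
w\,dt=c\,\big(\sqrt w\,|dx|_\zeta+\varepsilon\|d\lambda\|\big),
\]
where the constant $c$ is fixed by $\tau$. Then $\int w\,dt=c(\mathcal L_w+\varepsilon\La)$. Also $|\dot x|_\zeta\le\sqrt w/c$, so $\int|\dot x|_\zeta^2dt\le\mathcal L_w/c$. The parametrized curve is Lipschitz, and smoothing it in time changes all these integrals arbitrarily little. We apply Eq.~\eqref{eq:stiff} to the smoothed curve and let $\varepsilon\to0$. This gives a sequence of harmonic protocols of period $\tau$ with
\begin{equation}
\Delta X\to\Delta(C),\qquad \La\to\La(C),\qquad
\limsup\,\cyc{w}\,W\le\mathcal L_w(C)^2 .
\label{eq:realize}
\end{equation}

Next suppose that two numbers $\kappa,\ell\ge0$ satisfy
\begin{equation}
\Delta(C)\le\kappa\,\mathcal L_w(C)+\ell\,\La(C)\qquad\text{for every loop }C.
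\label{eq:allloops}
\end{equation}
We claim that for every $\varepsilon>0$ there is a smooth $Q$ with
\begin{equation}
\kappa_w[Q]\le\kappa+\varepsilon,\qquad \ell[Q]\le\ell .
\label{eq:gauge}
\end{equation}
Write $q=(x,\lambda)$ and
\[
F(q,\dot q)=G\cdot\dot x+\kappa\sqrt w\,|\dot x|_\zeta+\ell\|\dot\lambda\| .
\]
By Eq.~\eqref{eq:allloops}, the integral of $F$ around any loop is nonnegative. Fix an interior point $q_0$, and let $S(q)$ be the infimum of $\int F$ over interior polygonal paths from $q_0$ to $q$. Closing each path with the segment from $q$ to $q_0$ shows that $S(q)$ is finite.

Appending a segment to a path gives $S(q')-S(q)\le\int_{[q,q']}F$. Hence $S$ is Lipschitz and differentiable almost everywhere. At each point of differentiability, $\nabla S\cdot\dot x+\partial_\lambda S\cdot\dot\lambda\le F(q,\dot q)$ for all $\dot q$. Taking $\dot\lambda=0$ and then $\dot x=0$, we find
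\begin{equation}
|\nabla S-G|_M\le\kappa\sqrt w,\qquad \|\partial_\lambda S\|_*\le\ell .
\label{eq:S}
\end{equation}
By convexity, $S(q_0+(1-\delta)(q-q_0))$ is defined on a neighborhood of $\Omega\times\Lambda$ for $0<\delta<1$. Let $Q$ be its convolution with a smooth probability kernel of sufficiently small support. Each first derivative of $Q$ is $1-\delta$ times an average of the corresponding derivative of $S$ over points within distance $O(\delta)$. The second bound in Eq.~\eqref{eq:S} is therefore preserved. The first is preserved up to $O(\delta)$, because $G$, $M$, and $w$ are smooth. This proves Eq.~\eqref{eq:gauge}.

\subsection{Maximal Speed at Given Power and Actuation}

For $a,\nu>0$ define
\begin{equation}
\Phi(a,\nu)=\sup_{C,\tau}\big\{\Delta(C)/\tau:\ \mathcal L_1(C)<a\tau,\ \La(C)<\nu\tau\big\}.
\end{equation}
Equation~\eqref{eq:realize} with $w=1$ shows that $U_{\max}(P,\nu)\ge\Phi(\sqrt P,\nu)$, using harmonic protocols only.

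The function $\Phi$ satisfies $0\le\Phi\le a\max|G|_M$. It is nondecreasing in both arguments, and rescaling $\tau$ shows that it is homogeneous of degree one. It is also superadditive. To see this, let $(C_i,\tau_i)$ be admissible for $(a_i,\nu_i)$, $i=1,2$. Repeat $C_i$ a total of $\lfloor\tau/\tau_i\rfloor$ times, and join the two loops by a fixed segment traversed once in each direction. For large $\tau$ the combined loop is admissible for $(a_1+a_2,\nu_1+\nu_2)$, and its speed tends to $\Delta(C_1)/\tau_1+\Delta(C_2)/\tau_2$.

It follows that $\Phi$ is concave and has a supporting plane at the point $(\sqrt P,\nu)$. Homogeneity forces this plane through the origin, and monotonicity makes its slopes $\kappa,\ell$ nonnegative. Thus
\begin{equation}
\Phi(\sqrt P,\nu)=\kappa\sqrt P+\ell\nu,\qquad
\Phi(a',\nu')\le\kappa a'+\ell\nu'\quad\text{for all }a',\nu'>0 .
\end{equation}
For any loop, let $a'$ decrease to $\mathcal L_1(C)/\tau$ and $\nu'$ to $\La(C)/\tau$. This gives Eq.~\eqref{eq:allloops} with $w=1$. By Eq.~\eqref{eq:gauge},
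\begin{equation}
\inf_Q\big\{\kappa_1[Q]\sqrt P+\ell[Q]\nu\big\}\le\Phi(\sqrt P,\nu)\le U_{\max}(P,\nu).
\end{equation}
Together with Eq.~\eqref{eq:upper}, this proves Eq.~\eqref{eq:main}.

To treat an unrestricted actuator, we use gauges independent of $\lambda$ and define
\begin{equation}
K_w:=\inf_{Q=Q(x)}\kappa_w[Q],\qquad K:=K_1,\qquad Z:=K_\mu^2 .
\label{eq:Kw}
\end{equation}
Equation~\eqref{eq:allloops} holds with $\ell=0$ and $\kappa=\sup_C\Delta(C)/\mathcal L_w(C)$. Hence $K_w\le\kappa$ by Eq.~\eqref{eq:gauge}. Equations~\eqref{eq:upper} and \eqref{eq:realize} then give
\begin{equation}
\sup_{\text{protocols with }W>0}\frac{\Delta X^2}{\cyc{w}\,W}=K_w^2 ,
\label{eq:sharp}
\end{equation}
and stiff harmonic protocols approach the supremum. Since the period in Eq.~\eqref{eq:realize} is arbitrary, the maximal speed at power $P$ is $K\sqrt P$.

Equation~\eqref{eq:sharp} also gives a converse to the scallop theorem. If $K=0$, then for every $\lambda$ the field $G(\cdot,\lambda)$ is the uniform limit of one and the same sequence of gradients. Thus the mean displacement vanishes for all protocols if and only if $G=\nabla Q(x)$.

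\subsection{Displacement Fluctuations and the Uncertainty Relation}

Start the shape in its periodic state and set $X(0)=0$. Let $u(x,t)=\rho^{-1}\int Xp\,dX$ be the mean displacement conditioned on the present shape, and put $b=G+\nabla u$. Equation~\eqref{eq:joint} gives $\int X\mathcal J\,dX=\rho\,(uv-TMb)$, and therefore
\begin{equation}
\rho\,\partial_tu=-\rho\,v\cdot b+T\,\nabla\cdot(\rho Mb),\qquad u(x,0)=0 .
\label{eq:u}
\end{equation}
The normal component of $Mb$ vanishes on $\partial\Omega$. Integration by parts in Eqs.~\eqref{eq:joint} and \eqref{eq:u} yields
\begin{align}
\frac12\frac{d}{dt}\langle X^2\rangle&=-\langle u\,G\cdot v\rangle+T\langle G\cdot Mb\rangle+T\langle\mu\rangle,\nonumber\\
\frac12\frac{d}{dt}\langle u^2\rangle&=-\langle u\,G\cdot v\rangle-T\langle\nabla u\cdot Mb\rangle .
\end{align}
Subtracting and using $\langle u\rangle=\langle X\rangle$, we obtain the exact decomposition
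\begin{equation}
\Var X(t)=\Var u(\cdot,t)+2T\int_0^t\big\langle\mu+|b|_M^2\big\rangle\,dt' .
\label{eq:variance}
\end{equation}

For $X_N=X(N\tau)$, it follows that $\Var X_N\ge2TN\cyc{\mu}$. Equation~\eqref{eq:sharp} with $w=\mu$ gives $\langle X_N\rangle^2\le N^2Z\cyc{\mu}\,T\Sigma$. These two inequalities prove Eq.~\eqref{eq:TUR}.

Appendix~\ref{app:variance} shows that, for the potential~\eqref{eq:trap},
\begin{equation}
\sup_{N\ge1}\Big|\frac{\Var X_N}{N}-2T\cyc{\mu}\Big|\to0\qquad(k\to\infty).
\label{eq:stiffvar}
\end{equation}
The protocols that approach Eq.~\eqref{eq:sharp} can thus be chosen to saturate the variance bound as well. Consequently, $Z$ cannot be lowered for any swimmer, at any temperature, for any $N$ or in the limit $N\to\infty$.

By Eq.~\eqref{eq:sharp}, $Z$ is also the largest Lighthill-type efficiency $\bar U^2/(\bar\mu P)$, where $\bar U=\Delta X/\tau$, $\bar\mu=\cyc{\mu}/\tau$, and $P=W/\tau$.

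\section{Explicit Results for a Single Hinge}
\label{sec:explicit}

From here on $n=1$.

\subsection{Optimal Constants for an Arbitrary Connection}

The minimization in Eq.~\eqref{eq:Kw} can now be done separately at each angle. The result is
\begin{equation}
K_w=\max_{x,\lambda,\lambda'}\frac{|G(x,\lambda)-G(x,\lambda')|}{\sqrt{w\zeta}\,(x,\lambda)+\sqrt{w\zeta}\,(x,\lambda')} .
\label{eq:closed}
\end{equation}
Call the right side $\kappa$. For any $Q(x)$, insert $Q'(x)$ in the numerator and use the triangle inequality to get $\kappa\le\kappa_w[Q]$. Conversely, at fixed $x$, every lower endpoint of the intervals $[G-\kappa\sqrt{w\zeta},\,G+\kappa\sqrt{w\zeta}]$, $\lambda\in\Lambda$, is at most every upper endpoint. The continuous function $Q'(x)=\max_\lambda(G-\kappa\sqrt{w\zeta})$ therefore lies in all these intervals, so $\kappa_w[Q]\le\kappa$. This proves Eq.~\eqref{eq:closed}, and Eq.~\eqref{eq:Kintro} is the case $w=1$.

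The formula identifies a limiting optimal stroke. The hinge oscillates with small amplitude near the maximizing angle, opening in one maximizing setting and closing in the other. At fixed power, shrinking the amplitude requires ever faster switching, so the actuator constraint matters in practice.

\subsection{Factorized Connection at Finite Actuator Rate}

Consider the connection of Ref.~\cite{Hayakawa}, $G=h\,Q_0'(x)$, with actuator variable $h\in[1-\epsilon_0,1+\epsilon_0]$ and a shape resistance $\zeta(x)$ independent of $h$. Introduce
\[
d(x,x')=\Big|\int_x^{x'}\sqrt{\zeta(y)}\,dy\Big|,\qquad
\omega_0(r)=\max_{d(x,x')\le r}|Q_0(x)-Q_0(x')|,
\]
and let $\omega$ be the least concave majorant of $\omega_0$ on $[0,\infty)$. Then
\begin{equation}
U_{\max}(P,\nu)=\frac\nu2\,\omega\!\left(\frac{2\epsilon_0\sqrt P}{\nu}\right).
\label{eq:factorized}
\end{equation}

The derivation follows the classical evaluation of the $K$-functional between continuous and Lipschitz functions~\cite{Peetre}. A least concave majorant is the infimum of all affine majorants. Hence $\omega(r)$ is the infimum of $\alpha r+2\ell$ over pairs $\alpha,\ell\ge0$ with
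\begin{equation}
|Q_0(x)-Q_0(x')|\le\alpha\,d(x,x')+2\ell\qquad\text{for all }x,x' .
\label{eq:pairs}
\end{equation}
Given a gauge $Q$, integrate $G\,dx-dQ$ around the rectangle with corners $(x,1\pm\epsilon_0)$ and $(x',1\pm\epsilon_0)$. This gives
\[
2\epsilon_0|Q_0(x)-Q_0(x')|\le2\kappa_1[Q]\,d(x,x')+4\epsilon_0\,\ell[Q],
\]
which is Eq.~\eqref{eq:pairs} with $\alpha=\kappa_1[Q]/\epsilon_0$ and $\ell=\ell[Q]$.

Conversely, assume Eq.~\eqref{eq:pairs}. The function $\varphi(x)=\min_y[Q_0(y)+\ell+\alpha d(x,y)]$ satisfies $|\varphi-Q_0|\le\ell$ and, almost everywhere, $|\varphi'|\le\alpha\sqrt\zeta$. The Lipschitz gauge $Q=hQ_0-(h-1)\varphi$ then obeys Eq.~\eqref{eq:S} with $w=1$ and $\kappa=\epsilon_0\alpha$, and it can be smoothed as before. The right side of Eq.~\eqref{eq:main} is therefore the infimum of $\epsilon_0\alpha\sqrt P+\ell\nu$ over the pairs~\eqref{eq:pairs}. This proves Eq.~\eqref{eq:factorized}.

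At low power the speed is asymptotic to $\epsilon_0\sqrt P\,\max(|Q_0'|/\sqrt\zeta)$. At high power it saturates at $\nu(\max Q_0-\min Q_0)/2$. If $Q_0'/\sqrt\zeta$ is positive and monotone, then $\omega=\omega_0$ and the limiting optimal stroke is a single rectangle of period $4\epsilon_0/\nu$. It starts at the end of $\Omega$ where $Q_0'/\sqrt\zeta$ is largest and covers a distance $d=2\epsilon_0\sqrt P/\nu$, or the whole interval if that is shorter.

\subsection{No-Slip and Perfect-Slip Upper Bound}

Suppose the actuator controls a Navier slip length $\lambda_s(\bm r)$, which may vary arbitrarily over the swimmer's surface. Let $\bm u_s$ be the surface velocity set by $(U,\dot x)$. By the minimum dissipation principle for Stokes flow with slip, the quadratic form of $\mathsf R$ is the minimum of
\begin{equation}
2\eta\int E:E\,dV+\eta\oint\frac{|\bm u-\bm u_s|^2}{\lambda_s}\,dA
\end{equation}
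over decaying incompressible flows $\bm u$ with the same normal velocity as $\bm u_s$. Here $E$ is the strain rate and $\eta$ the viscosity. The functional is nonincreasing in $\lambda_s$, so
\begin{equation}
\mathsf R_-(x)\preceq\mathsf R(x,\lambda)\preceq\mathsf R_+(x)
\label{eq:loewner}
\end{equation}
as quadratic forms, where $\mathsf R_-$ and $\mathsf R_+$ are the perfect-slip and no-slip matrices. All hydrodynamic interactions are included. We show that, when $\mathsf R_-$ is positive definite, Eq.~\eqref{eq:loewner} alone implies
\begin{equation}
Z\le\max_x\,\sinh^2\!\left[\frac14\ln\frac{\det\mathsf R_+(x)}{\det\mathsf R_-(x)}\right].
\label{eq:det}
\end{equation}

Fix $x$. To a resistance matrix assign the scale $s=\sqrt{\det\mathsf R}$ and the point $z=G+iy$ of the upper half-plane, with $y=\sqrt{\mu\zeta}$. Equation~\eqref{eq:form} becomes $(s/y)|U+z\dot x|^2$. For two such matrices,
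\begin{equation}
\frac{s'}{s}\operatorname{tr}(\mathsf R'^{-1}\mathsf R)=2+\frac{|z-z'|^2}{yy'}=2\cosh d_{\rm h}(z,z'),
\end{equation}
where $d_{\rm h}$ is the hyperbolic distance. The eigenvalues of $\mathsf R'^{-1}\mathsf R$ are thus $(s/s')e^{\pm d_{\rm h}}$. Hence $\mathsf R\preceq\mathsf R'$ is equivalent to $d_{\rm h}(z,z')\le\ln(s'/s)$.

Every matrix obeying Eq.~\eqref{eq:loewner} therefore has $d_{\rm h}(z,z_-)+d_{\rm h}(z,z_+)\le\ln(s_+/s_-)$. For two of them, averaging the triangle inequalities through $z_-$ and $z_+$ gives $d_{\rm h}(z,z')\le\ln(s_+/s_-)$. Finally,
\[
\frac{|G-G'|}{y+y'}\le\frac{|z-z'|}{2\sqrt{yy'}}=\sinh\frac{d_{\rm h}(z,z')}2 .
\]
Equation~\eqref{eq:closed} with $w=\mu$ now proves Eq.~\eqref{eq:det}.

The bound is attained by two independent beads at $X\pm x/2$ with drags $c_1,c_2\in[c_-,c_+]$. For them $G=(c_1-c_2)/[2(c_1+c_2)]$ and $y=\sqrt{c_1c_2}/(c_1+c_2)$. Exchanging the extreme drags gives $\sqrt Z=(c_+-c_-)/(2\sqrt{c_+c_-})$, which is equality in Eq.~\eqref{eq:det}.

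Perfect slip lowers the drag of a sphere by the factor $2/3$. In the independent-sphere approximation, any linkage of spheres with one shape coordinate thus has $\mathsf R_+=\frac32\mathsf R_-$. It follows that
\begin{equation}
Z\le\frac1{24},\qquad N\Sigma\,\frac{\Var X_N}{\langle X_N\rangle^2}\ge48 ,
\end{equation}
whatever the number, sizes, and arrangement of the spheres. The two-bead example shows that these constants are optimal for the class.

\subsection{The Passive-Slip Hinge Model}

The bead model of Ref.~\cite{Hayakawa} has two mirror-symmetric arms. Each carries a no-slip sphere of drag $c_p$ at distance $r_p$ from the hinge, and a sphere of equal radius and variable drag $c_d$ at distance $r_d>r_p$. We take $\Omega=[x_-,\pi]$ and write $c_d=c_p\tan^2\psi$ with $\psi_-\le\psi\le\pi/4$. Bead $j$ has axial velocity $U+\frac12r_j\sin(x/2)\dot x$ and transverse velocity $\pm\frac12r_j\cos(x/2)\dot x$. Summing the four dissipation rates gives
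\begin{equation}
\mu=\frac{\cos^2\psi}{2c_p},\qquad G=\frac{\bar r}2\sin\frac x2,\qquad
\mu\zeta=\frac14\Big[\,\overline{r^2}-\bar r^{\,2}\sin^2\frac x2\,\Big],
\end{equation}
where the bar averages over $r_p$ and $r_d$ with weights $\cos^2\psi$ and $\sin^2\psi$.

The numerator in Eq.~\eqref{eq:closed} increases with $x$ and the denominator decreases, so the maximum is at $x=\pi$. There $G=\frac12[r_p+(r_d-r_p)\sin^2\psi]$ and $\sqrt{\mu\zeta}=\frac12(r_d-r_p)\sin\psi\cos\psi$. We find
\begin{equation}
K=\frac{\sin(\pi/4)-\sin\psi_-}{\sqrt{2c_p}},\qquad Z=\tan^2\Big(\frac\pi4-\psi_-\Big).
\end{equation}
Neither constant depends on where the beads are placed.

If the slip length ranges from zero to the sphere radius, as in the test proposed in Ref.~\cite{Hayakawa}, then $\tan^2\psi_-=3/4$. The sharp bounds are
\begin{equation}
P\ge28\,(13+2\sqrt{42})\,c_p\bar U^2\simeq727\,c_p\bar U^2,\qquad Z=(7-4\sqrt3)^2\simeq5.2\times10^{-3}.
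\end{equation}
With unlimited slip, $\tan^2\psi_-=2/3$ and the power coefficient falls to $20(9+4\sqrt5)\simeq359$.

For comparison, the test stroke of Ref.~\cite{Hayakawa} has $r_p=L/3$, $r_d=L$, $0.4\le x\le0.9$, and displacement $3.79\times10^{-3}L$. Bounding $\zeta$ below by its value at $x=0.9$ gives $\mathcal L_1\ge0.646\,L\sqrt{c_p}$. That stroke needs $P\ge2.9\times10^4\,c_p\bar U^2$, about forty times the optimum for the same slip contrast.

\section{Discussion}
\label{sec:discussion}

The gauge in Eq.~\eqref{eq:identity} divides the displacement into a part paid for by viscous dissipation and a part paid for by the actuator. Equation~\eqref{eq:main} says that the best such division loses nothing. Any trial gauge gives an upper bound on the speed and any trial loop gives a lower bound, and the two can be brought arbitrarily close. If the actuator consumes an energy $e_{\rm act}$ per unit path length, the least total power at speed $\bar U$ is the infimum of $P+e_{\rm act}\nu$ subject to $U_{\max}(P,\nu)>|\bar U|$.

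Reference~\cite{Hayakawa} found that thermal fluctuations reduce the displacement of one particular stroke, and noted that other strokes may behave differently. After optimization the answer is general: temperature has no effect on $U_{\max}$ or on $Z$. No use of noise, anharmonic potentials, or fast driving can outperform the best deterministic strokes, and a sufficiently stiff harmonic potential matches them at any temperature. For a single hinge, Eq.~\eqref{eq:closed} gives $K$ and $Z$ from calibrations of $G$, $\zeta$, and $\mu$ at fixed actuator settings.

The optimal values are suprema, and we do not claim that a protocol of finite stiffness attains them. If the stiffness or the period is prescribed, our upper bounds remain valid, but we have not determined the optimum. Feedback on the measured shape and free rotation of the swimmer lie outside the model.

\section{Concluding Remarks}
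\label{sec:conclusion}

We have obtained the exact relation among speed, dissipation, and actuation for a fluctuating swimmer with control-dependent hydrodynamics, together with an uncertainty relation whose constant is optimal. These results require neither a factorized connection, nor slow driving, nor a single shape coordinate. For one hinge they reduce to explicit formulas, which show how much propulsion passive slip can provide and which strokes approach that limit.

\appendix

\section{Stiff-Potential Limit}
\label{app:trap}

We prove Eqs.~\eqref{eq:stiff} and \eqref{eq:stiffvar} for the potential~\eqref{eq:trap}. Put $\xi=x-\gamma(t)$ and let $\rho^{\rm ss}\propto e^{-H/T}$ be the instantaneous equilibrium on $\Omega$. The stiffness $k$ is large. Positive constants $c,C$ may depend on $T$, $\tau$, $\Omega$, $\mathsf R$, and the functions $\gamma,\lambda,\theta$, but not on $k$ or on the initial distribution.

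\subsection{Relative entropy and localization}

Let $\tilde\rho$ solve Eq.~\eqref{eq:shape} from an arbitrary initial distribution. It is smooth and positive for $t>0$. Define
\[
\mathcal D=\int\tilde\rho\ln\frac{\tilde\rho}{\rho^{\rm ss}}\,dx,\qquad
I=\int\tilde\rho\,\Big|\nabla\ln\frac{\tilde\rho}{\rho^{\rm ss}}\Big|^2dx .
\]
If the Hessian of $-\ln\rho^{\rm ss}$ is at least $\alpha>0$ on a convex domain, the logarithmic Sobolev and transport inequalities state that $\mathcal D\le I/(2\alpha)$ and $\mathcal W_2^2\le2\mathcal D/\alpha$~\cite{BobkovLedoux,OttoVillani}. Here $\mathcal W_2$ is the quadratic Wasserstein distance between $\tilde\rho$ and $\rho^{\rm ss}$. In our case $\alpha=k\theta/T$, so
\begin{equation}
\mathcal D\le CI/k,\qquad \mathcal W_2^2\le C\mathcal D/k .
\label{eq:LSI}
\end{equation}
Differentiating $\mathcal D$ gives
\[
\dot{\mathcal D}=-T\int\tilde\rho\,\Big|\nabla\ln\frac{\tilde\rho}{\rho^{\rm ss}}\Big|_M^2dx+\frac1T\int(\tilde\rho-\rho^{\rm ss})\,\partial_tH\,dx .
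\]
Since $|\nabla\partial_tH|\le Ck$, the last term is at most $Ck\mathcal W_2\le C\sqrt I$. Hence
\begin{equation}
\dot{\mathcal D}\le-cI+C .
\label{eq:Ddot}
\end{equation}

We need a second lower bound on $I$ to remove the dependence on the initial state. Let $I_0=\int|\nabla\tilde\rho|^2/\tilde\rho\,dx$. For a fixed $\beta>1$ close to one, Jensen's inequality and the Sobolev inequality for $\sqrt{\tilde\rho}$ give
\[
\int\tilde\rho\ln\tilde\rho\,dx\le\frac1{\beta-1}\ln\int\tilde\rho^{\,\beta}dx\le C+C\ln(1+I_0)\le C(1+\sqrt{I_0}).
\]
Both $|\ln\rho^{\rm ss}|$ and $|\nabla\ln\rho^{\rm ss}|$ are at most $Ck$. Thus $I_0\le2I+Ck^2$ and $\mathcal D\le C(k+\sqrt I)$. Equation~\eqref{eq:Ddot} now implies $\dot{\mathcal D}\le-c\mathcal D^2+Ck^2$, and so $\mathcal D(\tau/2)\le Ck$ for every initial state. From then on we use $\dot{\mathcal D}\le-ck\mathcal D+C$, which follows from Eqs.~\eqref{eq:LSI} and \eqref{eq:Ddot}. The result is
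\begin{equation}
\mathcal D(t)\le C/k\qquad(t\ge\tau).
\label{eq:Dbound}
\end{equation}

For the periodic solution, Eq.~\eqref{eq:Dbound} holds at all times, so $\mathcal W_2\le C/k$. Integrating Eq.~\eqref{eq:Ddot} over a period also gives $W\le C\int_0^\tau I\,dt\le C$. Choose $r>0$ such that $\gamma$ stays at distance greater than $2r$ from $\partial\Omega$. Under the truncated Gaussian $\rho^{\rm ss}$, the root mean square of $|\xi|$ is $O(k^{-1/2})$, and that of $\max(|\xi|-r/2,0)$ is exponentially small in $k$. Both functions are $1$-Lipschitz, so their root mean squares change by at most $\mathcal W_2$ on passing to $\rho$. Uniformly in time, therefore,
\begin{equation}
\langle|\xi|^2\rangle\le C/k,\qquad \operatorname{Prob}(|\xi|>r)\le C/k^2 .
\label{eq:local}
\end{equation}

\subsection{Displacement and work}

The limit of $\cyc{w}$ in Eq.~\eqref{eq:stiff} follows from Eq.~\eqref{eq:local}. Let $B(x,t)$ be a smooth periodic vector field independent of $k$, and set $B_0(t)=B(\gamma(t),t)$. Since $\langle v\rangle=d\langle x\rangle/dt=\dot\gamma+d\langle\xi\rangle/dt$, integration by parts in time gives
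\begin{equation}
\cyc{B\cdot v}-\int_0^\tau B_0\cdot\dot\gamma\,dt
=\cyc{(B-B_0)\cdot v}-\cyc{\dot B_0\cdot\xi}=O(k^{-1/2}).
\label{eq:B}
\end{equation}
The last step uses $|B-B_0|\le C|\xi|$, the bound $W\le C$, and Eq.~\eqref{eq:local}. Taking $B=G$ gives the limit of $\Delta X$.

For the work, note that $\partial_tH=-V\cdot\nabla H$ with $V=\dot\gamma-\dot\theta\,\xi/(2\theta)$. Let $\chi(\xi)$ be a smooth cutoff equal to one for $|\xi|\le r$ and zero for $|\xi|\ge2r$. Insert $\nabla H=-\zeta v-T\nabla\ln\rho$ in the first law and integrate by parts in $x$:
\begin{equation}
W=\cyc{\chi V\cdot\zeta v}-T\cyc{\nabla\cdot(\chi V)}-\cyc{(1-\chi)V\cdot\nabla H}.
\end{equation}
The divergence $\nabla\cdot V=-n\dot\theta/(2\theta)$ integrates to zero over a period. The last two terms are thus bounded by $Ck\max_t\operatorname{Prob}(|\xi|>r)=O(1/k)$. Equation~\eqref{eq:B} with $B=\chi\zeta V$ gives the limit of $W$ and completes the proof of Eq.~\eqref{eq:stiff}. Expanding the square and using Eq.~\eqref{eq:B} with $B=\zeta\dot\gamma$, we also obtain
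\begin{equation}
\cyc{|v-\dot\gamma|_\zeta^2}=O(k^{-1/2}).
\label{eq:strong}
\end{equation}

\subsection{Variance}
\label{app:variance}

Consider one cycle first. Let $G_0(t)=G(\gamma(t),\lambda(t))$ and $g=G-G_0$, and define
\[
e=u+G_0\cdot\xi+\int_0^tG_0\cdot\dot\gamma\,dt',\qquad f=\dot G_0\cdot\xi-g\cdot v .
\]
Then $b=g+\nabla e$, and Eq.~\eqref{eq:u} gives $\frac12\,d\langle e^2\rangle/dt=\langle ef\rangle-T\langle(b-g)\cdot Mb\rangle$. Hence
\begin{equation}
\frac{d}{dt}\langle e^2\rangle+T\langle|b|_M^2\rangle\le\frac{\langle e^2\rangle}\tau+\tau\langle f^2\rangle+T\langle|g|_M^2\rangle .
\end{equation}
We have $|e(x,0)|\le C|\xi|$, $|g|\le C|\xi|$, and $|f|\le C(|\xi|+|v-\dot\gamma|)$. By Eqs.~\eqref{eq:local} and \eqref{eq:strong} and Gr\"onwall's inequality, both $\langle e^2\rangle$ at time $\tau$ and $\cyc{|b|_M^2}$ tend to zero. With Eq.~\eqref{eq:variance}, this shows that
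\begin{equation}
\Var u(\cdot,\tau)\to0,\qquad \Var X_1-2T\cyc{\mu}\to0 .
\label{eq:onecycle}
\end{equation}

It remains to control correlations between cycles. By Eq.~\eqref{eq:Dbound} and Pinsker's inequality, the laws of $x(\tau)$ from any two starting points differ by at most $1/4$ in total variation when $k$ is large. The stationary Markov chain $x(j\tau)$ therefore has uniform mixing coefficients $\phi_j\le4^{-j}$. Ibragimov's inequality~\cite{Ibragimov} bounds the correlation coefficient of square-integrable functions of the chain at lag $j$ by $2\sqrt{\phi_j}$.

Let $Y_j$ be the displacement during cycle $j$. By the Markov property, $\operatorname{Cov}(Y_1,Y_{j+2})$ for $j\ge0$ is the covariance between $u(x(\tau),\tau)$ and the conditional mean of $Y_{j+2}$ given $x((j+1)\tau)$. Its absolute value is at most $2^{1-j}[\Var u(\cdot,\tau)\Var X_1]^{1/2}$. Summing over pairs of cycles, we find for every $N$ that
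\begin{equation}
\Big|\frac{\Var X_N}N-\Var X_1\Big|\le8\,\big[\Var u(\cdot,\tau)\,\Var X_1\big]^{1/2}.
\end{equation}
Equation~\eqref{eq:onecycle} now proves Eq.~\eqref{eq:stiffvar}.

\begin{thebibliography}{99}
\bibitem{Purcell} E. M. Purcell, Am. J. Phys. \textbf{45}, 3 (1977).
\bibitem{SW} A. Shapere and F. Wilczek, J. Fluid Mech. \textbf{198}, 557 (1989).
\bibitem{Hayakawa} H. Hayakawa, \textit{Geometric Propulsion of a Scallop with Control-Dependent Hydrodynamics}, arXiv:2608.24158.
\bibitem{HayakawaQ} H. Hayakawa, \textit{Geometric Propulsion of a Quantum-Controlled Scallop}, arXiv:2612.08688.
\bibitem{AGK} J. E. Avron, O. Gat, and O. Kenneth, Phys. Rev. Lett. \textbf{93}, 186001 (2004).
\bibitem{AvronRaz} J. E. Avron and O. Raz, New J. Phys. \textbf{10}, 063016 (2008).
\bibitem{Chambrion} T. Chambrion, L. Giraldi, and A. Munnier, \textit{Optimal Strokes for Driftless Swimmers: A General Geometric Approach}, arXiv:1404.0776.
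\bibitem{Gross} O. Gross, F. Hartwig, M. Rumpf, and P. Schr\"oder, \textit{Sub-Riemannian Boundary Value Problems for Optimal Geometric Locomotion}, arXiv:2602.12199.
\bibitem{Bagagiolo} F. Bagagiolo, R. Maggistro, and M. Zoppello, \textit{Swimming by Switching}, arXiv:1611.02014.
\bibitem{Maggistro} R. Maggistro and M. Zoppello, \textit{Optimal Motion of a Scallop: Some Case Studies}, arXiv:1903.00557.
\bibitem{Olla} P. Olla, \textit{Pros and Cons of Swimming in a Noisy Environment}, arXiv:1401.6021.
\bibitem{Nasouri} B. Nasouri, A. Vilfan, and R. Golestanian, Phys. Rev. Lett. \textbf{126}, 034503 (2021).
\bibitem{DechantSasa} A. Dechant and S.-i. Sasa, Phys. Rev. E \textbf{97}, 062101 (2018).
\bibitem{BaratoSeifert} A. C. Barato and U. Seifert, Phys. Rev. Lett. \textbf{114}, 158101 (2015).
\bibitem{Gingrich} T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Phys. Rev. Lett. \textbf{116}, 120601 (2016).
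\bibitem{Clocks} A. C. Barato and U. Seifert, Phys. Rev. X \textbf{6}, 041053 (2016).
\bibitem{Koyuk} T. Koyuk and U. Seifert, Phys. Rev. Lett. \textbf{122}, 230601 (2019).
\bibitem{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain, and M. Paternain, Geom. Funct. Anal. \textbf{8}, 788 (1998).
\bibitem{Strang} G. Strang, Math. Program. \textbf{26}, 123 (1983).
\bibitem{Hatton} R. L. Hatton and H. Choset, Int. J. Robot. Res. \textbf{30}, 988 (2011).
\bibitem{Peetre} J. Peetre, Ricerche Mat. \textbf{18}, 239 (1969).
\bibitem{BobkovLedoux} S. G. Bobkov and M. Ledoux, Geom. Funct. Anal. \textbf{10}, 1028 (2000).
\bibitem{OttoVillani} F. Otto and C. Villani, J. Funct. Anal. \textbf{173}, 361 (2000).
\bibitem{Ibragimov} I. A. Ibragimov, Theory Probab. Appl. \textbf{7}, 349 (1962).
\end{thebibliography}

\end{document}
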